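\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[Weighted pluricanonical maps of threefolds]{Weighted pluricanonical maps of threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ru}[1]{\lceil{#1}\rceil}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Open Problem}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $V$ be a complex projective 3-fold of general type. We prove that
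the pluricanonical forms of weight at most $27$ generate the function
field of $V$, unless $\chi(\OO_V)=2$, the first seven plurigenera
vanish and the basket of $V$ is one of ten listed baskets. The bound
previously available was $57$, and no bound below $23$ can hold.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $V$ be a nonsingular complex projective 3-fold of general type.
Write $R_m=H^0(V,mK_V)$ and $P_m=\dim R_m$, and let $\varphi_m$ be the
$m$-canonical map. J.~A.~Chen and M.~Chen \cite{CC2} proved that
$\varphi_m$ is birational for $m\geq 73$ and that
$\Vol(V)\geq\frac1{2660}$. Both bounds were improved in \cite{CC3}, and
they now stand as follows.

\begin{THM}\label{known} Let $V$ be as above.
\begin{itemize}
\item[(1)] {\rm(M.~Chen \cite{Ch18})} $\varphi_m$ is birational for all $m\geq57$.
\item[(2)] {\rm(Bie--Du--Yu \cite[Theorem 1.1]{BDY})} $\Vol(V)\geq\frac1{420}$.
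\end{itemize}
\end{THM}

The second bound is optimal, while the expected optimal value in the
first is $27$. Generic finiteness of $\varphi_m$ is known for
$m\geq38$ \cite{Zh}.

We study the {\it weighted pluricanonical maps}
$$\psi_n:V\dashrightarrow\operatorname{Proj}\bC[R_1,\dots,R_n],$$
where $\bC[R_1,\dots,R_n]$ is the subring of the canonical ring
generated in degrees $\leq n$. Thus $\psi_n$ is birational exactly when
the degree zero fractions of this subring give all of $\bC(V)$. If
$\varphi_n$ is birational, so is $\psi_n$. Our main result reaches the
expected value $27$ for $\psi_n$, outside ten numerical types.

\begin{thm}\label{main} Let $V$ be a nonsingular projective 3-fold of
general type. Then $\psi_{27}$ is birational, except possibly when
$q(V)=0$, $\chi(\OO_V)=2$, $P_1=\dots=P_7=0$ and the basket of a
minimal model of $V$ is one of the ten baskets in Table B.
\end{thm}

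\begin{cor}\label{cor} The map $\psi_{27}$ is birational under any one
of the following conditions:
\begin{itemize}
\item[(1)] $P_m>0$ for some $1\leq m\leq7$;
\item[(2)] $\chi(\OO_V)\neq2$;
\item[(3)] $\Vol(V)>\frac1{210}$.
\end{itemize}
\end{cor}

The number $27$ cannot be lowered by more than four:

\begin{exmp}\label{ex} (\cite{IF}) On a general hypersurface
$X_{46}\subset\bP(4,5,6,7,23)$, the forms of weight $\leq22$ are
polynomials in the first four coordinates. Hence $\psi_{22}$ has degree
two. The map $\varphi_{26}$ is not birational either.
\end{exmp}

Theorem \ref{main} falls short of the expected statement in two ways.
It does not show that the single map $\varphi_{27}$ is birational, and
it leaves the baskets of Table B untreated. We know no 3-fold having
one of those baskets.

The standard way to separate two points by $|nK_V|$ needs
$(n-1)^3\Vol(V)>54$, which fails for $n=27$ and
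$\Vol(V)=\frac1{420}$. We pass to the cyclic cover given by an $e$-th
root of an $e$-canonical form. Adjoint forms on the cover decompose
into pluricanonical forms on $V$ of $e$ consecutive weights, and the
condition becomes $e(n-e)^3\Vol(V)>54$. This holds for $n=27$ and
$2\leq e\leq6$. Curves and surfaces of small degree are then controlled
by a supporting hyperplane of an Okounkov body.

Canonical root covers appear, for another purpose, in
\cite[Section 5]{BDY}. The relation between Okounkov bodies and adjoint
systems is studied in \cite{KL}. Our lower bound for the degree of a
curve adapts the iteration of \cite[Theorem 3.2]{CZ}. Section 3 builds
on \cite{CJ} and \cite{BDY}, as explained there.

\section{\bf Technical preparation}

Let $X$ be a minimal model of $V$, so that $\Vol(V)=K_X^3$. For a
surface $S$ of general type, $K_0$ denotes the pull-back of the
canonical divisor of its minimal model. We call $S$ an
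$(i,j)$-surface if $K_0^2=i$ and $p_g(S)=j$.

\begin{setup}\label{model}{\bf The model of degree $e$.} We use one of
the following two choices of an integer $e$ and a rational
$e$-canonical form $a\neq0$ on $X$:
\begin{itemize}
\item[(i)] $e=1$ and $a$ is arbitrary;
\item[(ii)] $e=\min\{m>0\mid P_m>0\}$, assumed to satisfy
$2\leq e\leq6$, and $a\in R_e$.
\end{itemize}
In case (ii), the minimality of $e$ shows that $a$ is not a proper
power of a rational form. So adjoining $\sigma=a^{1/e}$ defines an
irreducible normal cyclic cover $\bar Y\to X$ of degree $e$. In case
(i) put $\bar Y=X$ and $\sigma=a$. Let $Y$ be a resolution of $\bar Y$,
to be blown up further when convenient, and let $\pi:Y\to X$ be the
induced map. Set
$$H=\tfrac1e\pi^*\dv(a)\sim_\bQ\pi^*K_X,\qquad b=27-e.$$
Then $Y$ is of general type, $H$ is nef and big, and $H^3=eK_X^3$. For
$n\geq e$ define
$$F_n=\bigoplus_{j=n-e+1}^nR_j\,\sigma^{-j}\subset\bC(Y).$$
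Every $g\in F_n\setminus\{0\}$ satisfies $\dv(g)+nH\geq0$. In case (ii),
$H$ is effective and $\sigma$ is a holomorphic 3-form on $Y$. Moreover
$F_n$ then contains $R_j\sigma^{-j}$ for all $0\leq j\leq n$.
\end{setup}

\begin{lem}\label{cover}
\begin{itemize}
\item[(1)] $H^0(K_Y+\ru{tH})\subset\sigma F_{t+e}$ for every integer $t>0$.
\item[(2)] If $g\sigma^m$ is regular along a prime divisor $E$ of
$\bar Y$, then $\ord_Eg\geq-me\ord_EH$.
\item[(3)] In case {\rm(ii)}, if $F_{27}$ generates $\bC(Y)$, then
$\psi_{27}$ is birational.
\end{itemize}
\end{lem}

\begin{proof} Case (i) is clear, so consider case (ii). Let $E$ lie over
the prime divisor $T\subset X$ with ramification index $\rho\leq e$, and
put $h=\ord_EH$. Then
\begin{equation}\label{ord}
\ord_E\sigma=h+\rho-1,\qquad \ord_E(s\sigma^{-j})=\rho\ord_Ts-jh
\end{equation}
for any rational $j$-canonical form $s$ on $X$. In particular $h$ is a
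non-negative integer, and $\rho=1$ if $h=0$. Thus $h+\rho-1\leq eh$,
which gives (2).

Let $g\sigma\in H^0(K_Y+\ru{tH})$. Decompose $g$ into eigenfunctions of
the Galois group: $g=\sum_{j=t+1}^{t+e}s_j\sigma^{-j}$. The conditions
$\ord_Eg\geq-(t+1)h-\rho+1$ are Galois invariant, so each summand
satisfies them. By \eqref{ord},
$\rho\ord_Ts_j\geq(j-t-1)h-\rho+1>-\rho$. Hence $s_j\in R_j$, which
gives (1).

Under the hypothesis of (3), an element of $\bC(X)$ is a quotient of two
polynomials in the functions $s\sigma^{-j}$, with $s\in R_j$ and
$j\leq27$. We may take all monomials to have the same character.
Homogenizing with $a=\sigma^e$ gives a degree zero fraction of
$\bC[R_1,\dots,R_{27}]$.
\end{proof}

\begin{setup}\label{cone}{\bf The cone of a fibration.} Let
$f:Y\to\Gamma$ be a fibration onto a curve and $S$ a very general
fiber. Let $k$ be a rational number such that
$$0<k<b-11,\qquad kH-S\ \text{is $\bQ$-effective}.$$
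Let $C$ be a very general member of a covering family of irreducible
curves on $S$, and let $p\in C$ be a very general point. The choices
are made in this order. So $C$ and $p$ are not contained in any of the
countably many proper closed subsets determined by the earlier choices.
After blowing up, $C$ is smooth. Note that $g(C)\geq2$. Put
$\xi=H\cdot C>0$.

Let $\nu:\bC(Y)^*\to\mathbb Z^3$ be the valuation of the flag
$S\supset C\ni p$. Let $\cC\subset\mathbb R^4$ be the closed convex
cone generated by all $(t,\nu(g))$, $t\in\bQ_{\geq0}$, such that
$\dv(g)+tH$ is effective on $\bar Y$ away from the image of $S$. Poles
along $S$ are allowed. We write points of $\cC$ as $(t,a_1,a_2,a_3)$.

Denote Okounkov bodies by $\Delta(\cdot)$. We use the following facts
from \cite[Sections 2, 4, 6]{LM}.
\begin{itemize}
\item The part of $\cC$ with $t=1$, $a_1\geq0$ is $\Delta(H)$, and it
has volume $H^3/6$.
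\item If $s\geq0$ and $tH-sS$ is big, the slice $\cC_{t,s}$ over
$(t,a_1)=(t,s)$ has area $\frac12\Vol_{Y|S}(tH-sS)$.
\item For a nef and big $\bQ$-divisor $A$ on $S$, the body $\Delta(A)$
has area $A^2/2$. Its fiber over $a_2$ is $[0,P\cdot C]$, where $P$ is
the positive part of $A-a_2C$.
\end{itemize}
Put $\phi(s)=\sqrt{2\operatorname{area}(\cC_{b,s})}$. By the
Brunn--Minkowski inequality, $\phi$ is concave on the interval where
the slices are non-empty. Also
\begin{equation}\label{integral}
\phi(0)^2=b^2H^2\cdot S,\qquad b^3H^3=3\int_0^\infty\phi(s)^2\,ds.
\end{equation}

The choice of the flag gives
$$(1,0,0,0),\quad(k,1,0,0),\quad(1,0,0,\xi)\ \in\ \cC,$$
and $(t,0,1,0)\in\cC$ for $t\gg0$. It also shows that $\cC$ is
preserved by replacing $a_3$ with $0$, since $p$ is a base point of
none of the linear systems induced on $C$.
\end{setup}

\begin{lem}\label{adj} We have $\Delta(K_0)\subset\cC_{e,-1}$.
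Furthermore:
\begin{itemize}
\item[(1)] $\phi(-b/e)\geq\frac be\sqrt{K_0^2}$.
\item[(2)] If $K_0\cdot C\geq2$, then $(e,-1,0,2)\in\cC$. If
$K_0\cdot C=1$, then $(e,-1,1,0)\in\cC$.
\item[(3)] If $kH-S$ is big, then $(e+k)H|_S-K_0$ is $\bQ$-effective.
\item[(4)] If $g(\Gamma)>0$, then $\phi(0)\geq b/e$.
\end{itemize}
\end{lem}

\begin{proof} The divisor $K_Y+S$ is $\bQ$-linearly equivalent to an
ample divisor plus an effective one not containing $S$. By Kawamata's
extension theorem \cite[Theorem A]{Kaw}, the map
\begin{equation}\label{ext}
H^0(m(K_Y+S))\longrightarrow H^0(mK_S)
\end{equation}
is surjective for $m\geq2$. Divide the extended forms by $\sigma^m$ and
apply Lemma \ref{cover} (2). This gives the inclusion, and hence (1).

The body $\Delta(K_0)$ contains $\{0\}\times[0,K_0\cdot C]$. If
$K_0\cdot C=1$, the image of $C$ on the minimal model has odd
non-negative self-intersection. By the Hodge index theorem it is
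numerically canonical, so $(1,0)\in\Delta(K_0)$. This proves (2).

For (3), take $m$ sufficiently divisible and multiply the functions
above by a section of $mkH$ vanishing to order exactly $m$ along $S$.

If $g(\Gamma)>0$, then $f$ induces a morphism on a minimal model of
$Y$, and its general fiber is a minimal surface. So
$\Vol_{Y|S}(K_Y)=K_0^2\geq1$, and (4) follows from Lemma
\ref{cover} (2).
\end{proof}

We write $F_n|_Z\succcurlyeq|D|$ if the restriction of $F_n$ to $Z$
contains $H^0(Z,D)$, up to multiplication by a fixed rational function.

\begin{lem}\label{lift} Let $t>0$ be an integer with $tH-S$ big.
\begin{itemize}
\item[(1)] There are nef and big $\bQ$-divisors $A$ on smooth models of
$S$ such that $F_{t+e}|_S\succcurlyeq|K_S+\ru A|$ and
$\Delta(A)\subset\cC_{t,1}$, with $A^2/2$ arbitrarily close to the area
of $\cC_{t,1}$.
\item[(2)] If $(t,1,1,\alpha)$ is an interior point of $\cC$, then
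$F_{t+e}|_C\succcurlyeq|K_C+D|$ for a divisor $D$ with $\deg D>\alpha$.
\end{itemize}
\end{lem}

\begin{proof} We apply Fujita approximation for restricted volumes
\cite[Section 2]{ELMNP}. On a higher model we get $tH=S+\hat A+N$,
where $\hat A$ is nef and big, $N\geq0$ does not contain $S$, and
$\hat A^2\cdot S$ is close to $\Vol_{Y|S}(tH-S)$. We may take $\hat A$
to be the pull-back of an ample divisor, and all supports to have
simple normal crossings. We fix a sequence of such decompositions
before choosing $C$ and $p$.

Put $A=\hat A|_S$, moving $S$ in its linear equivalence class to define
the restriction. Then $\Delta(A)\subset\cC_{t,1}$. By
Kawamata--Viehweg vanishing, $H^0(K_Y+S+\ru{\hat A})$ surjects onto
$H^0(K_S+\ru A)$. Now (1) follows from Lemma \ref{cover} (1).

For (2), choose $A$ with $(1,\alpha)$ in the interior of $\Delta(A)$.
The Zariski decomposition $A-C=P+N'$ then has $P\cdot C>\alpha$, and
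$N'$ does not contain $C$. By vanishing, $H^0(K_S+C+\ru P)$ surjects
onto $H^0(K_C+\ru P|_C)$.
\end{proof}

Define
$$G(\gamma)=\frac{(\sqrt8+\gamma)^3}{\gamma},\qquad
\gamma_0=\frac{b-e\sqrt8}{27}>0,\qquad\gamma_1=\frac{k\sqrt8}{b-k}.$$
The function $G$ is convex for $\gamma>0$, and
$G(\gamma_1)=8b^3/(k(b-k)^2)$.

\begin{lem}\label{slope} Assume $\phi(1)^2\leq8$. Then there is
$\gamma\in[\gamma_0,\gamma_1]$ such that
$\phi(s)\leq\sqrt8+\gamma(1-s)$ whenever $\cC_{b,s}\neq\emptyset$, and
$$\gamma\geq\frac{b\sqrt{K_0^2}-e\sqrt8}{27},\qquad b^3H^3\leq G(\gamma).$$
\end{lem}

\begin{proof} Let $-\gamma$ be the slope of a supporting line of $\phi$
at $s=1$. Evaluating the line at $s=b/k$ gives $\gamma\leq\gamma_1$.
Evaluating it at $s=-b/e$ gives the lower bound, by Lemma
\ref{adj} (1). The last inequality follows from \eqref{integral}.
\end{proof}

For $0<d_0\leq11$ put
$$\Pi(k,d_0)=\min_{d\in\{d_0,11\}}\min\Big\{kd(b-k-d),\
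\frac d4\big((b-d)^2-e^2\big)\Big\}.$$

\begin{lem}\label{weights} Assume that $F_{27}$ does not map $C$
birationally. Then there are real numbers $w_1\leq k$, $w_2$ and
$d\geq0$ with $w_1+w_2+d\geq b$ such that
\begin{equation}\label{plane}
w_1a_1+w_2a_2+\tfrac d2a_3\leq t\quad\text{on }\cC.
\end{equation}
If these numbers also satisfy $w_2\leq w_1+e$ and $d\geq d_0$, then
$2/H^3\geq\Pi(k,d_0)$.
\end{lem}

\begin{proof} Let $\tau$ be the least number with $(\tau,1,1,2)\in\cC$.
The point $(t,1,1,2)$ is interior for $t\gg0$, hence for all $t>\tau$.
Since $|K_C+D|$ is very ample when $\deg D\geq3$, Lemma \ref{lift} (2)
gives $x:=\tau-b\geq0$.

A supporting hyperplane at $(\tau,1,1,2)$ has the form \eqref{plane},
with $w_1+w_2+d=\tau$. Testing it on $(k,1,0,0)$, $(\tau,1,1,0)$ and
$(1,0,0,\xi)$ gives $w_1\leq k$ and $0\leq d\leq2/\xi$.

We claim that
\begin{equation}\label{eleven}
d\leq11+x.
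\end{equation}
If $t$ and $\alpha\geq2$ are integers and $(t,1,1,\alpha)$ is interior,
then $F_{t+e}|_C$ contains a free system of degree at least $\alpha+3$.
So $(t+e)\xi\geq\alpha+3$. Taking $\alpha=2$ and
$t=b+\lfloor x\rfloor+1$ gives $1/\xi\leq(28+\lfloor x\rfloor)/5$. This
proves \eqref{eleven} when $x\geq\frac25$. If $x<\frac25$, then
$\tau+1/\xi<b+6$. Since $(\tau+1/\xi,1,1,3)\in\cC$, we may take
$\alpha=3$ and $t=b+6$. We get $33\xi\geq6$, so $d\leq11$.

Now assume $w_2\leq w_1+e$ and $d\geq d_0$. Put $d'=\min\{d,11\}$ and
$w_i'=w_i-\frac12(x-d+d')$. By \eqref{eleven}, $w_i'\leq w_i$. Moreover
$$w_1'+w_2'+d'=b,\qquad\tfrac12(b-d'-e)\leq w_1'\leq k,\qquad
d_0\leq d'\leq11.$$
In particular $w_1'\geq8-e>0$ and $w_2'\geq b-k-11>0$. Thus
\eqref{plane} encloses $\Delta(H)$ in a simplex, and
$$2/H^3\geq w_1w_2d\geq w_1'(b-d'-w_1')d'.$$
The right side is concave in $w_1'$. Its values at the two ends of the
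range of $w_1'$ are the two expressions in the definition of $\Pi$,
evaluated at $d'$. Each is log-concave on $[d_0,11]$, so it attains its
minimum at $d_0$ or at $11$.
\end{proof}

We need the following Reider type theorem of Ma\c sek
\cite[Proposition 4]{Mas}. Let $A$ be a nef $\bQ$-divisor on a smooth
projective surface $S$ with $A^2>8$, and let $x\neq y$ be points
outside the support of $\ru A-A$. If
$A\cdot C\geq2\,\#(C\cap\{x,y\})$ for every irreducible curve $C$, then
$|K_S+\ru A|$ separates $x$ and $y$.

\begin{thm}\label{crit} Put $\Pi=\Pi(k,\frac{b-k}2)$, and assume
$b-k\leq22$ and $2/H^3<\Pi$. Then $F_{27}$ maps $S$ birationally under
either of the following conditions:
\begin{itemize}
\item[(i)] $\phi(1)^2>8$;
\item[(ii)] $b^3H^3>G(\gamma_0)$.
\end{itemize}
\end{thm}

\begin{proof} Since $\Pi\leq k(b-k)^2/4$, we have
\begin{equation}\label{gone}
b^3H^3>G(\gamma_1).
\end{equation}
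By Lemma \ref{slope} and the convexity of $G$, (ii) implies (i). So
assume (i), and take $A$ as in Lemma \ref{lift} (1) with $t=b$ and
$A^2>8$. Suppose that $F_{27}$ does not map $S$ birationally.
\smallskip

{\bf Step 1.} There is a covering family of curves $C$ on $S$ with
$A\cdot C<4$ whose general member is not mapped birationally.

Choose an irreducible surface $W\subset S\times S$, different from the
diagonal and dominating both factors, whose general pair is not
separated. For very general $(x,y)\in W$, Ma\c sek's theorem gives a
curve $C$ with $A\cdot C<2\,\#(C\cap\{x,y\})$. It moves in a covering
family. The Hodge index theorem gives $0\leq C^2\leq1$.

Suppose that $C$ contains only one of the points, say $x$. Then
$A\cdot C<2$, so $C^2=0$ and $C$ is a fiber of a fibration. Also $A-2C$
is big, as $A^2>4A\cdot C$. Let $N'$ be its negative part and $C'$ the
fiber through $y$. By vanishing, every section of $K_S+\ru{A-N'}$ on
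$C\cup C'$ extends to $S$. On a general fiber this divisor has degree
$>2g(C)-2$, so it has a section not vanishing at the very general point
$x$. Hence $x$ and $y$ are separated, a contradiction.

So $C$ contains both points. The normal sheaf of its normalization has
degree at most $C^2\leq1$, and $g(C)\geq2$. Therefore the family has
dimension one. As $\dim W=2$, a general member contains a curve of
pairs from $W$, along which both points move. This proves Step 1.
\smallskip

{\bf Step 2.} Use a very general such $C$ in the flag, and apply Lemma
\ref{weights}. We have $w_2+d\geq b-k>0$. The body $\Delta(A)$ has area
$>4$ and lies in the region
$$a_2\geq0,\qquad0\leq a_3\leq4,\qquad w_2a_2+\tfrac d2a_3\leq w_2+d.$$
If $w_2\geq d$, this region has area exactly $4$. Hence $w_2<d$, and so
$d\geq\frac{b-k}2$.

By Lemma \ref{adj} (2) and \eqref{plane}, either $d\leq w_1+e$ or
$w_2\leq w_1+e$. In both cases $w_2\leq w_1+e$. Lemma \ref{weights} now
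gives $2/H^3\geq\Pi$, a contradiction.
\end{proof}

Table A lists the values we shall need.
\medskip

\centerline{\bf Table A}
$$\begin{array}{|c|c|c||c|c||c|c|}\hline
e&k&K_X^3&2/H^3&\Pi&b^3H^3&G(\gamma_0)\\ \hline
1&12&>1/198&<396&396&>88&<59\\
2&10&\geq1/420&\leq420&440&>74&<63\\
3&10&\geq1/420&\leq280&330&>98&<69\\
4&10&\geq1/420&\leq210&220&>115&<81\\
5&9&\geq1/420&\leq168&198&>126&<105\\
6&9&\geq1/210&\leq70&99&>264&<177\\ \hline
6&8&\geq1/420&\leq140&176&\geq132.3&\\ \hline
\end{array}$$
Theorem \ref{crit} (ii) applies in the first six rows. The last row
needs a further argument, given in Proposition \ref{six}.

\section{\bf General type 3-folds with $\chi>2$}

The use of slopes to bound the degree of a moving divisor is due to
Chen--Jiang \cite{CJ}. The divisor $Z$ below, its Bott connection and
the bound $K_X^2\cdot Z\leq\frac43K_X^3$ appear in \cite{BDY}. We
combine them with a Schwarzian derivative, that is, a second
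Rankin--Cohen bracket.

\begin{prop}\label{forms} If $P_3=0$ and $h^0(V,\Omega^2_V)\geq2$, then
$K_X^3\geq\frac{27}{4046}>\frac1{150}$.
\end{prop}

\begin{proof} Write $K=K_X$ and let $U$ be the smooth locus of $X$. The
tangent sheaf is slope semistable with respect to $K$, by
\cite[Theorem A]{Gue} applied to the canonical model. The sheaves
$\OO_X(mK)$ are Cohen--Macaulay and $X\setminus U$ is finite, so
$H^1(U,mK)=H^1(X,mK)$.
\smallskip

{\bf Step 1.} There is a Weil divisor $M$ with $h^0(M)\geq2$ and
$K^2\cdot M\leq\frac{14}3K^3$.

Take two independent 2-forms. If they span a subsheaf of rank one, its
saturation $\OO_X(M)$ has $K^2\cdot M\leq\frac23K^3$. Otherwise regard
them as sections of $T_U\otimes K$. Their wedge product is a nonzero
section $\alpha$ of $\Omega^1_U\otimes K$. Let $Z$ be its divisor of
zeros. From $\OO_U(Z-K)\subset\Omega_U^1$ we get
$K^2\cdot Z\leq\frac43K^3$. Also $\alpha\wedge d\alpha\in H^0(3K)=0$.

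Let $\omega$ be a linear combination of the two forms. For a local
volume form $\theta$, write $\omega=\iota_\partial\theta$ and
$\alpha=\alpha_\theta\otimes\theta$. Then $\alpha_\theta(\partial)=0$,
and integrability gives $\iota_\partial d\alpha_\theta=y\alpha_\theta$
for a meromorphic function $y$. If $z$ is a local equation of $Z$, then
$y-\partial z/z$ is holomorphic.

Replace $\theta$ by $\theta'=u\theta$ and put $\mu=\partial u/u$. Then
$\partial'=u^{-1}\partial$, and a direct computation gives
\begin{align}
y\theta-y'\theta'&=\mu\theta=d\log u\wedge\omega,\label{first}\\
(\partial y-\tfrac12y^2)\theta^2-(\partial'y'-\tfrac12y'^2)\theta'^2
&=(\partial\mu-\tfrac12\mu^2)\theta^2.\label{second}
\end{align}
The right side of \eqref{second} is a holomorphic cocycle depending
quadratically on $\omega$. Since $H^1(U,2K)=0$, we may correct the local
expressions $(\partial y-\frac12y^2)\theta^2$ by holomorphic terms. This
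gives a section $s_\omega\in H^0(2K+2Z)$ depending quadratically on
$\omega$.

We show that $s_\omega\neq0$ for $\omega\neq0$. Suppose that $\partial$
is tangent to every component of $Z$. Then $y$ is holomorphic, and
\eqref{first} shows that $c_1(K)\wedge\omega=0$ in $H^1(U,K)$. This
group equals $H^1(X',K_{X'})$ for a resolution $X'$ of $X$. But
$\int_{X'}c_1(K)\wedge\omega\wedge\bar\omega>0$, because $K$ is big.
This is a contradiction.

So $\partial$ is generically transverse to some component $(z_0=0)$ of
$Z$, of multiplicity $\ell>0$. Along it $s_\omega$ has the nonzero
leading term $-(\ell+\frac12\ell^2)(\partial z_0/z_0)^2\theta^2$.

A complex quadratic form in two variables has a nontrivial zero. Hence
$h^0(2K+2Z)\geq2$, and we take $M=2K+2Z$.
\smallskip

{\bf Step 2.} Let $T$ be a moving component of a general member of
$|M|$, and put $c=K^2\cdot T\leq\frac{14}3K^3$. A resolution $\tilde T$
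of $T$ is of general type. By adjunction and the Hodge index theorem on
$\tilde T$ and on $X$,
$$\sqrt c\leq K|_{\tilde T}\cdot K_{\tilde T}\leq K\cdot(K+T)\cdot T
\leq c+\frac{c^2}{K^3}\leq\frac{17}3c.$$
Thus $c\geq\frac9{289}$ and $K^3\geq\frac3{14}c\geq\frac{27}{4046}$.
\end{proof}

\section{\bf General type 3-folds of small volume}

\begin{setup}\label{assume}{\bf Assumption:} $q(X)=0$ and
$K_X^3\leq\frac1{198}$.

A 3-fold of general type with $p_g>0$ has volume at least $\frac1{75}$
(\cite[Corollary 1.7]{CC3}, \cite{Ch07}). So $p_g(X)=0$ and
$\chi:=\chi(\OO_X)=1+h^0(V,\Omega_V^2)$. If $P_3=0$, Proposition
\ref{forms} gives $\chi\in\{1,2\}$. Put $e=\min\{m>0\mid P_m>0\}\geq2$
and fix $0\neq a\in R_e$.
\end{setup}

\begin{setup}\label{baskets}{\bf Formulae for baskets.} We recall the
following from \cite[Sections 2, 3]{CC1}. A prime packing replaces
$(c,r),(c',r')$ with $|cr'-c'r|=1$ by $(c+c',r+r')$. Its level is
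$r+r'$, and it lowers $K^3$ by $1/(rr'(r+r'))$. The basket
$\mathscr B(X)$ arises from a basket $B^{(5)}$ by $\epsilon_n$ prime
packings of level $n$, for $n=7,8,\dots$ in turn. One has
$$\epsilon:=P_4+P_5+P_6-3P_2-P_3-P_7\geq0.$$
If $P_2=0$ and $\epsilon\leq1$, the entries of $B^{(5)}$ and their
multiplicities are
\begin{align*}
(1,2)&:\ 3\chi-3P_3+P_4-2P_5+P_6+\epsilon,\\
(2,5)&:\ 2\chi-P_3+2P_5-P_6-\epsilon,\\
(1,3)&:\ 2\chi+3P_3-3P_4-P_5+P_6+\epsilon,\\
(1,4)&:\ \chi+P_3+2P_4-P_5-\epsilon,\qquad\qquad(1,5):\ \epsilon.
\end{align*}
Under the same hypotheses,
\begin{align*}
\epsilon_7&=\chi-P_3+P_6+P_7-P_8,\\
\epsilon_8&=-P_3-P_4+P_5+P_6+P_8-P_9,\\
\epsilon_{10}&\leq-P_3+2P_6+P_{10}-P_{11}-\epsilon.
\end{align*}
\end{setup}

\begin{prop}\label{second-form} Assume $e\leq6$. Then there is a row
$(e,k)$ of Table A whose volume bound holds for $X$, and a form
$s\in R_j$ with $j\leq k$ that is not a constant multiple of a power
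of $a$.
\end{prop}

\begin{proof} The bound $K_X^3\geq\frac1{420}$ is Theorem
\ref{known} (2). Let $k=10,10,10,9,8$ for $e=2,3,4,5,6$ respectively.
Suppose that there is no such $s$. Then, for $j\leq k$, we have $P_j=1$
if $e\mid j$ and $P_j=0$ otherwise.

For $e=2$ we get $\epsilon=-1$. For $e=3$ we get $\epsilon=0$ and
$\epsilon_8=-1$. For $e=4$ we get $\epsilon=1$ and $\epsilon_{10}<0$.
All three are impossible.

For $e=5$ we have $\epsilon=1$, and the multiplicity of $(1,4)$ forces
$\chi=2$. Then $K^3(B^{(5)})=\frac1{30}$, $\epsilon_7=2$ and
$\epsilon_8=1$. There is no entry $(1,4)$, so both packings of level
$7$ produce $(3,7)$. Thus
$K_X^3\leq\frac1{30}-\frac2{70}-\frac1{120}<0$, which is impossible.

For $e=6$ we have $\epsilon=1$ and $\epsilon_7=\chi+1$. Each packing of
level $7$ uses an entry $(2,5)$ or $(1,4)$, and there are $3\chi-3$ of
these. So $\chi=2$ and all of them are used. The result is
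$$\{6\times(1,2),\ 2\times(3,7),\ 5\times(1,3),\ (2,7),\ (1,5)\},
\qquad K^3=\tfrac1{105}.$$
Hence $\epsilon_8=0$ and $P_9=1$. Packing to $(4,9)$ gives
$K^3\leq\frac1{630}$. Packing to $(3,10)$ gives $\frac1{210}$, and
packing further to $(4,13)$ gives $\frac1{455}$. By Theorem
\ref{known} (2), $K_X^3\geq\frac1{210}$. So the row $(6,9)$ applies,
with $s\in R_9$.
\end{proof}

\begin{prop}\label{exc} Assume $e\geq7$. Then $\chi=2$, $P_7=0$ and
$\mathscr B(X)$ appears in Table B.
\end{prop}

\centerline{\bf Table B}
$$\begin{array}{|l|c|}\hline
\mathscr B(X)&K^3\\ \hline
2\times(1,2),\ (6,13),\ 3\times(2,5),\ 4\times(1,3),\ 2\times(1,4)&1/390\\
5\times(1,2),\ (3,7),\ 2\times(2,5),\ (5,14),\ (1,3),\ 2\times(1,4)&1/210\\
5\times(1,2),\ (3,7),\ 2\times(2,5),\ (6,17),\ 2\times(1,4)&2/595\\
5\times(1,2),\ (5,12),\ (2,5),\ (5,14),\ (1,3),\ 2\times(1,4)&1/420\\
5\times(1,2),\ (7,17),\ (4,11),\ 2\times(1,3),\ 2\times(1,4)&2/561\\
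5\times(1,2),\ (9,22),\ 3\times(1,3),\ (2,7),\ (1,4)&1/308\\
6\times(1,2),\ 2\times(2,5),\ (5,13),\ (4,13),\ (1,4)&1/260\\
6\times(1,2),\ (2,5),\ (7,18),\ (4,13),\ (1,4)&7/2340\\
6\times(1,2),\ (9,23),\ (4,13),\ (1,4)&3/1196\\
6\times(1,2),\ 3\times(2,5),\ (5,14),\ (3,11)&3/770\\ \hline
\end{array}$$

\begin{proof} From $\epsilon\geq0$ we get $P_7=\epsilon=0$. If $\chi=1$,
then $P_5>0$ or $P_6>0$ by \cite[Theorem 3.14]{CC2}. So $\chi=2$ and
$$B^{(5)}=\{6\times(1,2),\ 4\times(2,5),\ 4\times(1,3),\ 2\times(1,4)\},
\qquad K^3(B^{(5)})=\tfrac1{30}.$$
Also $\epsilon_7+\epsilon_8=2-P_9\leq2$.

Every new entry of $\mathscr B(X)$ has the form $i(c,r)+i'(c',r')$,
where $(c,r),(c',r')$ are neighbors in the displayed list and $i,i'>0$
are coprime. It contributes $\min\{i,i'\}$ to $\epsilon_7+\epsilon_8$
and lowers $K^3$ by $ii'/(rr'(ir+i'r'))$. So there are at most two new
entries, and if there are two, both have $\min\{i,i'\}=1$.

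The Miyaoka--Reid inequality $\sum(r-\frac1r)\geq24\chi$
\cite[(2.7)]{CC2} reads $\sum\frac1r\leq4$, since $\sum r=52$. We impose
it together with $\frac1{420}\leq K^3\leq\frac1{198}$. A single new
entry must then be $(6,13)$. Two new entries must be one of the
following:
\begin{itemize}
\item $(5,14)$ with $(3,7)$, $(5,12)$ or $(3,11)$;
\item $(4,13)$ with $(5,13)$, $(7,18)$ or $(9,23)$;
\item $(3,7)$ with $(6,17)$; $(7,17)$ with $(4,11)$; or $(9,22)$ with $(2,7)$.
\end{itemize}
These give the ten rows.
\end{proof}

\section{\bf Weighted pluricanonical birationality}

\begin{setup}\label{pencil}{\bf The pencil on the cover.} Keep
Assumption \ref{assume} and suppose $e\leq6$. Use the model
\ref{model} (ii), and take $k$ and $s\in R_j$ from Proposition
\ref{second-form}. The function $\zeta=s\sigma^{-j}$ is not constant.
After blowing up, it defines a morphism $Y\to\bP^1$. Let
$f:Y\to\Gamma$ be the fibration in its Stein factorization.

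The polar divisor $M$ of $\zeta$ satisfies $M\leq kH$. A general fiber
of $\zeta$ is a sum $S_1+\dots+S_r\sim M$ of fibers of $f$, so we are in
the situation of \ref{cone}. By vanishing, the map
$$H^0(K_Y+\ru H+M)\longrightarrow\bigoplus_iH^0(K_{S_i}+\ru H|_{S_i})$$
is surjective. Its source lies in $\sigma F_{27}$ by Lemma
\ref{cover} (1). Here $H\geq0$, and $p_g(S_i)>0$ because $p_g(Y)>0$.
Hence $F_{27}$ distinguishes the $S_i$. It also contains $1$ and
$\zeta$. We conclude that $F_{27}$ distinguishes different general
fibers of $f$, and that
\begin{equation}\label{can}
F_{27}|_S\succcurlyeq|K_S|.
\end{equation}
\end{setup}

\begin{prop}\label{six} If $(e,k)=(6,8)$, then $F_{27}$ maps $S$
birationally.
\end{prop}

\begin{proof} Here $b=21$ and $b^3H^3\geq132.3$. By Theorem
\ref{crit} (i) we may assume $\phi(1)^2\leq8$. Take $\gamma$ from Lemma
\ref{slope}. Since $G(0.216)<131$, inequality \eqref{gone} and the
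convexity of $G$ give $\gamma<0.216$. Therefore
\begin{equation}\label{small}
\phi(s)^2<9.28\quad\text{for all }s\geq0.
\end{equation}

If $K_0^2\geq2$, Lemma \ref{slope} would give $\gamma>0.47$. If
$g(\Gamma)>0$, Lemma \ref{adj} (4) would give $\phi(0)\geq3.5$. So
$K_0^2=1$ and $\Gamma\cong\bP^1$. Hence $q(S)=0$ and $p_g(S)\in\{1,2\}$
\cite{Bom}. By \eqref{integral} and \eqref{small}, $\phi(s)>0$ for some
$s>4.7$. Thus $\frac92H-S$ is big.
\smallskip

{\bf Case 1.} $S$ is a $(1,2)$-surface.

Let $C$ be a very general member of the moving part of $|K_S|$, so that
$K_0\cdot C=1$. By \eqref{can}, it suffices to show that $C$ is mapped
birationally. If it is not, apply Lemma \ref{weights} with $k=\frac92$.
Lemma \ref{adj} (2) gives $w_2\leq w_1+6$, so $d\geq21-w_1-w_2\geq6$.
Therefore $2/H^3\geq\Pi(\frac92,6)=176$. This contradicts
$2/H^3\leq140$.
\smallskip

{\bf Case 2.} $S$ is a $(1,1)$-surface.

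The sheaf $f_*\omega_Y$ is a line bundle on $\bP^1$ with the nonzero
section $\sigma$, so its $H^1$ vanishes. The sheaf $R^1f_*\omega_Y$ has
rank $q(S)=0$ and is torsion free \cite{Kol}, so it is zero. Hence
$h^2(\OO_Y)=0$, and so $\chi(\OO_X)=1$.

Since $P_2=\dots=P_5=0$, the classification in
\cite[Section 3, Case II]{CC2} gives $P_6\geq2$ or $P_9\geq2$. Let $u$
be a nonconstant ratio of two forms in $R_l$, with $l\in\{6,9\}$.

Suppose that $u$ is not constant on $S$. A moving curve on a
$(1,1)$-surface has $K_0$-degree at least $2$ \cite[Lemma 2.5]{CC3}. So
$H|_S\cdot K_0\geq\frac29$. By Lemma \ref{adj} (3),
$$\phi(0)^2=441\,H^2\cdot S\geq441\cdot\frac2{21}\cdot\frac29
=\frac{28}3,$$
which contradicts \eqref{small}. So $u$ is constant on $S$.

The Galois group permutes the fibers of $f$, since $\zeta$ is an
eigenfunction. The image of $S$ in $X$ is of general type and
$K_0^2=1$, so $S$ maps birationally onto it. Hence a general fiber has
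six distinct conjugates. Choose three conjugate general fibers
$T_1,T_2,T_3$ with common image $T\subset X$. Choose $s'\in R_l$
vanishing on $T$ but not on the image of $S$.

As $T_1+T_2+T_3\sim3S$, the space $H^0(3K_Y+T_1+T_2+T_3)$ surjects onto
$H^0(3K_S)$ by \eqref{ext}. Write an element of it as $g\sigma^3$, with
$g=\sum_{i=13}^{18}s_i\sigma^{-i}$. Along a component of $\dv(a)$,
formula \eqref{ord} gives
$$\rho\ord s_i\geq ih-3(h+\rho-1)\geq13-3\rho>-\rho.$$
So $s_i$ is regular except for at most a simple pole along $T$.
Therefore $s's_i\in R_{i+l}$, and $s'\sigma^{-l}g\in F_{27}$. This shows
$F_{27}|_S\succcurlyeq|3K_S|$. The tricanonical map of a
$(1,1)$-surface is birational \cite{Bom,Cat}, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] If $q(X)>0$, then
$\varphi_m$ is birational for $m\geq7$ \cite{CH}. If
$\chi(\OO_X)\leq0$, it is birational for $m\geq14$ \cite{CZ}. So assume
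$q(X)=0$ and $\chi(\OO_X)\geq1$.
\smallskip

{\bf Case i.} $K_X^3>\frac1{198}$.

We have $P_j\geq2$ for some $j\leq12$. Indeed, $P_{10}\geq2$ when
$\chi=1$ \cite[Corollary 3.13]{CC2}. When $\chi>1$ and $P_j\leq1$ for
all $j\leq12$, the classification \cite[Table C]{CC2} gives
$K_X^3\leq\frac{17}{3960}<\frac1{198}$.

Use the model \ref{model} (i), and let $f:Y\to\Gamma$ be induced by a
pencil in $|jK_X|$. Then $12H-S$ is $\bQ$-effective. As $q(X)=0$, we
have $\Gamma\cong\bP^1$, so $R_j$ distinguishes different general
fibers. By Theorem \ref{crit} and the first row of Table A, $R_{27}$
maps $S$ birationally. Hence $\psi_{27}$ is birational.
\smallskip

{\bf Case ii.} $K_X^3\leq\frac1{198}$.

If $e\geq7$, Proposition \ref{exc} places $X$ among the stated
exceptions. If $e\leq6$, use the fibration of \ref{pencil}, whose
general fibers are distinguished by $F_{27}$. By Theorem \ref{crit},
Table A and Proposition \ref{six}, $F_{27}$ maps $S$ birationally. So
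$F_{27}$ generates $\bC(Y)$, and Lemma \ref{cover} (3) shows that
$\psi_{27}$ is birational.
\end{proof}

Corollary \ref{cor} follows, since every volume in Table B is at most
$\frac1{210}$. Example \ref{ex} leads to the following question.

\begin{op} Is $\psi_{23}$ birational for every 3-fold of general type?
Does any basket in Table B occur on a minimal 3-fold with
$\chi(\OO_X)=2$ and $P_2=0$?
\end{op}

\end{document}
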